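\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Totally Non-Negative Pfaffians beyond All Bounded Planar Constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A totally non-negative pfaffian (TNNP) is a skew-symmetric matrix with no negative principal pfaffian. Chang obtained such matrices from planar graphs, Dyck paths and a tridiagonal factorization. We extend these constructions to planar networks in which arbitrary TNNP may serve as vertices, and prove that vertices of bounded size never suffice. An explicit trigonometric TNNP of rank four and size $2m+1\ge 13$ needs a vertex with more than $m$ terminals, however large the network is. So does every nearby TNNP of rank four. In every rank $2r\ge4$ and size $N\ge 2r+9$, this gives an open set of matrices whose sub-pfaffians are positive up to order $2r$ and which need a vertex of size linear in $N-2r$.
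\end{abstract}
Keywords: Totally non-negative pfaffian, Perfect matching, Matchgate, Sign variation, BKP equation\\
2020 Mathematics Subject Classification: 05C70; 15A15; 15B48; 37K10

\section{Introduction}

Soliton solutions of the BKP equation are parametrized by skew-symmetric matrices. Given such a matrix $A=[a_{ij}]$ of size $n$ and real numbers with $p_1^2>\dots>p_n^2>0$, the $\tau$-function is
\begin{equation}
\tau=\sum_{|I|\ \mathrm{even}}\frac{\Pf(A_I)}{2^{|I|/2}}
\prod_{\substack{i,j\in I\\ i<j}}\frac{p_i-p_j}{p_i+p_j}\,
\prod_{i\in I}e^{p_ix+p_i^3y+p_i^5t}. \label{tau}
\end{equation}
Here $A_I$ is the principal submatrix on $I\subseteq\{1,\dots,n\}$ and $\Pf(A_\emptyset)=1$. The following condition makes $\tau$ positive, so that the soliton is non-singular.

\begin{definition}\cite{ch1,ch2}
A real skew-symmetric matrix $A$ is a totally non-negative pfaffian (TNNP) if $\Pf(A_I)\ge0$ for every $I$ of even cardinality. We allow $A$ to have odd size.
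\end{definition}

Huang, Han and Li \cite{hhl} showed that the condition is also necessary for $\tau>0$ when the first $n$ times of the BKP hierarchy vary.

For the KP equation the corresponding object is the totally non-negative Grassmannian \cite{kw}, and every one of its points comes from a planar graph with positive weights \cite{po}. Speyer \cite{sp} asked for pfaffian analogues of the classical results on non-negative matrices. Chang \cite{ch2} constructed TNNP from perfect matchings of planar graphs, from chord diagrams, from Dyck paths, and from products $LDL^T$ with $D$ tridiagonal. Other families come from Lusztig positivity \cite{bce} and from convex kernels \cite{jo}.

The closest earlier results in the opposite direction are two small examples. A $4\times4$ TNNP due to Kim does not come from a planar network of directed paths \cite[Lemma 31]{lp}. An even delta-matroid on six elements does not come from perfect matchings \cite{kkr}. Each example excludes one model by a pattern of zeros. This leaves the possibility that finitely many further types of vertices would produce every TNNP.

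We show that they do not. A \emph{$k$-network} is a planar graph with positive weights which may also contain arbitrary non-negative matchgates with at most $k$ terminals (Definition \ref{net}). Every TNNP of size at most $k$ is such a matchgate, and the number of vertices is unrestricted.

\begin{theorem}\label{main}
Let $r\ge2$, $N\ge2r+9$ and $k=\lfloor (N-2r+3)/2\rfloor$. The manifold of real skew-symmetric $N\times N$ matrices of rank $2r$ has a non-empty open subset $\mathcal O$ such that, for every $A\in\mathcal O$,
\begin{enumerate}
\item[(1)] $\Pf(A_I)>0$ for all even $I$ with $|I|\le2r$, so that $A$ is a TNNP;
\item[(2)] $A$ is not the matrix of any $k$-network.
\end{enumerate}
\end{theorem}

Every TNNP of size $N$ is the matrix of an $N$-network, so in rank four the bound is optimal up to a factor of two. The obstruction cannot be read from the signs of the sub-pfaffians, since ordinary planar graphs also give matrices of rank $2r$ satisfying (1).

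Section 2 defines networks and computes the effect of adding an edge. Section 3 constructs the trigonometric TNNP and proves Theorem \ref{main}. Section 4 lists what remains open.

\section{TNNP from Planar Networks}

In this section we enlarge the perfect matching construction. We write $x\wedge y=xy^T-yx^T$, and $\delta_1,\dots,\delta_n$ for the standard basis of $\R^n$.

\subsection{Gadgets and Networks}

For a graph $G$ with real edge weights, let $M(G)$ be the sum over its perfect matchings of the products of the weights. Suppose that $G$ is drawn in a disc without crossings, with boundary vertices $b_1,\dots,b_n$ in cyclic order on the circle. Put
\[ f_G(I)=M(G\setminus\{b_i:i\in I\}). \]
If $M(G)\ne0$, the \emph{matrix of $G$} is the skew-symmetric matrix with $a_{ij}=f_G(\{i,j\})/M(G)$ for $i<j$.

\begin{theorem}\cite{ku,ci,sp}\label{kc}
The matrix $A$ of $G$ satisfies $f_G(I)=M(G)\Pf(A_I)$ for every even $I$.
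\end{theorem}

After clearing denominators this is a polynomial identity in the weights, so it holds for weights of either sign.

\begin{definition}\label{net}
A gadget is a graph $H$ with real weights, drawn in a disc without crossings, with some vertices on the circle called terminals, such that $M(H\setminus T)\ge0$ for every set $T$ of terminals.

A network is a graph $G$ as above which contains gadgets in disjoint interior discs. Each terminal has exactly one edge outside these discs, and the rest of $G$ avoids them. The edges outside the gadgets are called wires and have positive weights. The vertices outside the gadgets are called ordinary. In a $k$-network every gadget has at most $k$ terminals.
\end{definition}

A gadget is thus a matchgate in the sense of Valiant \cite{va} with non-negative signature. We always make it connected by adding edges of weight zero. Cai and Gorenstein \cite{cg} show that for every real skew-symmetric $B$ there is a plane graph with real weights such that $M(H\setminus T)=\Pf(B_T)$ for all $T$, where pfaffians of odd order are zero. Hence every TNNP can be used as a gadget.

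\begin{theorem}\label{pos}
For a network $G$ one has $f_G\ge0$. If $M(G)\neq 0$, its matrix is a TNNP. Both statements remain true after two endpoints of wires are joined by a new edge of positive weight, drawn in the disc without crossings.
\end{theorem}

\begin{proof}
Group the matchings according to the edges which they use outside the gadgets. Each group contributes a product of positive weights and of numbers $M(H\setminus T)\ge0$. Then apply Theorem \ref{kc}.
\end{proof}

\noindent\textbf{Remarks:}\\
(1) The planar graphs of \cite{ch2}, including those made from chord diagrams, are networks without gadgets.\\
(2) The Dyck path matrices of \cite{ch2} with distinct endpoints come from $3$-networks. Replace each lattice point by an edge, with the incoming steps at one end and the outgoing steps at the other. At a marked point of the axis, use instead the $3\times3$ TNNP with entries $1$, and join its third terminal to the boundary by a path of two edges.\\
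(3) Let $L$ be an invertible totally non-negative matrix. If $A$ comes from a $k$-network, so does $LAL^T$. To see this, attach a path $b_i\,c_i\,b_i'$ at each boundary vertex and take the $b_i'$ as the new boundary. Weights on the edges $b_ic_i$ give a diagonal $L$, and an extra edge $b_ic_{i\pm1}$ gives an elementary bidiagonal $L$. These generate all such $L$ \cite{fj}. A tridiagonal TNNP $D$ comes from a path with one pendant edge at each vertex. So the matrices $LDL^T$ of \cite{ch2} need no gadgets.

\subsection{Adding an Edge}

The next lemma is a standard consequence of Kasteleyn's method \cite{ka}. The point for us is that the vector $g_z$ depends only on the vertex $z$.

\begin{lemma}\label{edge}
Let $G$ be connected, with $M(G)\ne0$ and matrix $A$. There are vectors $g_z\in\R^n$, indexed by the vertices, with the following property. If an edge $zz'$ of small weight $t$ is added in the disc without crossings, or if $t$ is added to the weight of an existing edge $zz'$, then the matrix becomes
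\begin{equation}
A\pm\frac{t}{1+ct}\;g_z\wedge g_{z'}, \label{upd}
\end{equation}
where $c$ and the sign do not depend on $t$.
\end{lemma}

\begin{proof}
The number of vertices is even. So $G$, viewed on the sphere, has an orientation in which every face has an odd number of clockwise edges. By Kasteleyn's theorem the signed weight matrix $K$ satisfies $\Pf K=\pm M(G)$, with a sign independent of the weights. An edge added in a face has exactly one orientation which preserves the parity condition. Deleting that edge again preserves the condition, so the orientation does not depend on which other edges have been added.

Add the edge $b_ib_j$, $i<j$, outside the disc, and let $\epsilon_{ij}=\pm1$ record its orientation. Differentiating the pfaffian with respect to its weight gives $a_{ij}=-\epsilon_{ij}(K^{-1})_{b_ib_j}$. For $i<j<l$, three such edges bound a face, so $\epsilon_{ij}\epsilon_{jl}\epsilon_{il}$ is independent of $i,j,l$. Hence there are signs $s,s_1,\dots,s_n$ with
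\[ a_{ij}=s\,s_is_j\,(K^{-1})_{b_ib_j}, \]
and the same signs work after $zz'$ is added. The matrix $K$ changes by $\pm t\,\delta_z\wedge\delta_{z'}$. The Woodbury formula now gives (\ref{upd}) with $g_z=\big(s_i(K^{-1})_{b_iz}\big)_{i=1}^n$.
\end{proof}

\section{TNNP beyond Bounded Networks}

In this section we construct a TNNP of rank four and study the changes (\ref{upd}) which preserve its zeros. We then reduce a network for a nearby matrix until every wire acts almost in this way. This assigns to each wire a position on the boundary circle, and a winding number forces a large gadget.

\subsection{A Trigonometric TNNP}

Let $n=2m+1\ge13$ and $t_i=\pi i/n$ for $1\le i\le n$. Define $A^*$ by
\begin{equation}
a^*_{ij}=\sin(t_j-t_i)\Big(\cos^2(t_j-t_i)-\sin^2\frac{\pi}{2n}\Big). \label{star}
\end{equation}
Let $Z$ be the set of pairs $\{i,j\}$ with $j\equiv i\pm m \pmod n$. Since $m$ is prime to $n$, these pairs are the edges of a single $n$-cycle.

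Let $B$ be the $4\times n$ matrix with columns $(\cos t_i,\sin t_i,\cos3t_i,\sin3t_i)^T$, and let $U$ be its row space. Thus $U$ consists of the values of homogeneous cubics in $(\cos t,\sin t)$ at the points $t_i$. In particular,
\begin{equation}
\text{a non-zero vector of $U$ has at most three zero coordinates.} \label{three}
\end{equation}

\begin{theorem}\label{trig}
The matrix $A^*$ is a TNNP of rank four with row space $U$. Its sub-pfaffians of orders two and four are positive, except that $a^*_{ij}=0$ for $\{i,j\}\in Z$.
\end{theorem}

\begin{proof}
For $1\le d\le n-1$ we have $|\cos(\pi d/n)|\ge\sin(\pi/2n)$, with equality exactly for $d=m,m+1$. This settles the entries. Next,
\[ a^*_{ij}=\alpha\sin(t_j-t_i)+\tfrac14\sin3(t_j-t_i),\qquad \alpha=\tfrac14-\sin^2\tfrac{\pi}{2n}>0 . \]
So $A^*=B^T(\alpha J\oplus\frac14J)B$, where $J=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$, and $\Pf(A^*_I)=\frac{\alpha}{4}\det B_I$ for $|I|=4$.

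Consider this determinant for arbitrary angles $\theta_1<\theta_2<\theta_3<\theta_4<\theta_1+\pi$. It never vanishes, because a non-zero cubic has at most three projective roots. Its sign is therefore constant. It equals the pfaffian of $[\sin(\theta_j-\theta_i)+\sin3(\theta_j-\theta_i)]$, which is $4$ at $(0,\frac\pi4,\frac\pi2,\frac{3\pi}4)$.
\end{proof}

The space $U$ is the known cyclically symmetric point of the positive Grassmannian \cite{k2}. The zeros of $A^*$ say that the columns of $B$, ordered along $Z$, form a Lagrangian configuration in the sense of \cite{co}. For fixed $B$, the skew forms which are non-negative on all ordered pairs of columns make up the cone dual to the exterior cyclic polytope of \cite{mp}.

\subsection{Sign Variation}

A subspace of $\R^n$ is called \emph{non-negative} if it has a basis matrix whose maximal minors are all non-negative. Such subspaces form a compact subset of the Grassmannian. By a theorem of Gantmacher and Krein (see \cite{k1}), a vector in a non-negative subspace of dimension $d$ has at most $d-1$ sign changes, zeros being ignored.

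\begin{lemma}\label{alt}
Let $W\supset U$ be non-negative of dimension six, and let $s_1<\dots<s_7$ be indices. Suppose that $x\in W$ vanishes at $s_l$ for all $l\neq a,b$, where $2\le b-a\le5$. Then $(-1)^{b-a}x_{s_a}x_{s_b}\le0$.
\end{lemma}

\begin{proof}
Otherwise we may assume that $x_{s_l}$ has the sign $(-1)^l$ for $l=a,b$. The positions $a,b$ are not adjacent, and at most one of them is $1$ or $7$. So the five signs $(-1)^l$, $l\ne a,b$, change at most three times. Some $y\in U$ of the form $y_i=\pm\prod_{h=1}^3\sin(t_i-\theta_h)$ has these signs at the corresponding $s_l$: put one root at each sign change, and any unused root in $(0,t_1)$. For small $\varepsilon>0$ the vector $x+\varepsilon y\in W$ has six sign changes, which is impossible.
\end{proof}

From now on indices are read modulo $n$. Let $\Sigma_i$ be the set of spaces $U+\R x$, where $x\ne0$ is supported in $\{i,i+1\}$. By (\ref{three}) it is a compact set of five-dimensional spaces.

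\begin{lemma}\label{local}
Let $P$ be a plane with basis $x,y$ such that $P\cap U\ne0$ and
\begin{equation}
x_iy_j=x_jy_i\qquad\text{for all }\{i,j\}\in Z. \label{tight}
\end{equation}
Then $U+P$ has dimension five. If it lies in a non-negative space of dimension six, then $U+P\in\Sigma_i$ for some $i$.
\end{lemma}

\begin{proof}
Condition (\ref{tight}) does not depend on the basis, so take $y\in U$. By (\ref{three}) and $n\ge13$, there are four consecutive vertices of the cycle $Z$ at which $y\neq0$. Subtract a multiple of $y$ from $x$ so that $x$ vanishes at one of them. By (\ref{tight}), $x$ then vanishes at all four and at their two further neighbours. Thus $x\notin U$, which proves the first claim.

Since $2m\equiv-1$, these six zeros form two blocks
\[ \{h-2,h-1,h\},\qquad\{h+m-2,h+m-1,h+m\}. \]
The remaining indices form two arcs of the boundary circle, with $m-3$ and $m-2$ elements. Suppose that $x_j\ne0$ and $x_{j'}\neq 0$, with $j<j'$ in different arcs. Apply Lemma \ref{alt} to $j$, $j'$ and five of the six zeros. We may keep either two or three zeros between $j$ and $j'$. This gives both $x_jx_{j'}\ge0$ and $x_jx_{j'}\le0$, a contradiction.

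So $x$ is supported in one arc. If $x_j\ne0$, the two $Z$-neighbours $j+m$ and $j+m+1$ of $j$ lie outside that arc, and (\ref{tight}) gives $y_{j+m}=y_{j+m+1}=0$. By (\ref{three}), the support of $x$ is one index or two consecutive indices.
\end{proof}

\begin{lemma}\label{far}
Let $S\in\Sigma_i$ and $S'\in\Sigma_j$, where the cyclic distance from $i$ to $j$ is at least three. Then $S+S'$ has dimension six and is not non-negative.
\end{lemma}

\begin{proof}
Write $S=U+\R x$ and $S'=U+\R x'$, with supports in $\{i,i+1\}$ and $\{j,j+1\}$. By (\ref{three}), $x$ and $x'$ are independent modulo $U$. The two pairs are separated on the circle by two non-empty gaps. Choose one index from each support and five indices from the gaps, using both gaps. If $S+S'$ were non-negative, Lemma \ref{alt} would apply to both $x+x'$ and $x-x'$, and it fails for one of them.
\end{proof}

\subsection{Reduction to a Minimal Network}

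\begin{theorem}\label{four}
Let $n=2m+1\ge13$. There is a neighbourhood of $A^*$ in which no matrix of rank four is the matrix of an $m$-network.
\end{theorem}

\begin{proof}
Suppose that rank four matrices of $m$-networks come arbitrarily close to $A^*$. We may assume that their ordinary vertices have degree at most three. Indeed, replacing a vertex by a path of two edges of weight one, and dividing its edges between the two ends, does not change $f_G$.

\medskip\noindent\emph{Step 1: choice of a minimal network.}
Let $\mathcal I$ be the family of index sets with $0$, $2$ or $4$ elements. We \emph{normalize} a non-zero non-negative function on $\mathcal I$ by dividing by its sum. Let $q^*$ be the normalization of $I\mapsto\Pf(A_I^*)$. For small $\eta>0$ put
\begin{equation}
\Phi(q)=\sum_{I\in Z}q_I(2-q_I)+\eta\,|q-q^*|^2, \label{phi}
\end{equation}
with the Euclidean norm. Call an $m$-network \emph{good} if its ordinary vertices have degree at most three, $f_G$ is non-zero and supported in $\mathcal I$, and the normalization $q$ of $f_G$ satisfies $\Phi(q)<\eta^2$. The last inequality implies
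\begin{equation}
|q-q^*|^2<\eta,\qquad q_I<\eta^2\quad(I\in Z). \label{close}
\end{equation}

Good networks exist because $\Phi(q^*)=0$. Let $G$ be one with the fewest wires. By (\ref{close}), its matrix $A$ is defined, has rank four, and tends to $A^*$ as $\eta\to0$. Hence its row space $U_A$ tends to $U$.

Since $M(G)>0$, every component of $G$ has an even number of vertices. As $a_{i,i+1}>0$ for $1\le i<n$, all boundary vertices lie in one component. Discarding the other components, we may assume that $G$ is connected.

\medskip\noindent\emph{Step 2: every wire almost preserves the zeros.}
Let $e=zz'$ be a wire. Write $f_G=F^0+F^1$, where $F^0$ counts the matchings avoiding $e$ and $F^1$ those containing $e$. Both functions are non-negative, as in Theorem \ref{pos}, so both are supported in $\mathcal I$. We claim that if $F^a\neq0$, its normalization $q^a$ satisfies $\Phi(q^a)\ge\eta^2$.

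The function $F^0$ belongs to $G-e$. If $z,z'$ are not boundary vertices, $F^1$ is a positive multiple of the function of $G\setminus\{z,z'\}$. These graphs are $m$-networks with fewer wires: a terminal which loses its wire becomes an inner vertex of its gadget, and deleting a terminal from a gadget leaves a gadget. In these cases the claim follows from minimality. If an endpoint of $e$ is $b_i$, then $F^1(I)=0$ whenever $i\in I$. So $q^1$ is bounded away from $q^*$, and the claim holds for small $\eta$.

Since $\Phi(q)<\eta^2$, neither $F^a$ equals $f_G$, so both are non-zero. The point $q$ lies on the segment from $q^0$ to $q^1$, and $\Phi$ is smaller at $q$ than at both ends. The quadratic function $\Phi$ is therefore strictly convex on this segment. For $\beta=q^1-q^0$ this says
\begin{equation}
\sum_{I\in Z}\beta_I^2<\eta\,|\beta|^2. \label{convex}
\end{equation}

Changing the weight of $e$ moves $q$ in the direction $\beta$. Since $a_{ij}=q_{ij}/q_\emptyset$ for $i<j$, the derivative $\dot A$ of $A$ in this direction has entries
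\[ \dot a_{ij}=(\beta_{ij}-a_{ij}\beta_\emptyset)/q_\emptyset . \]
Conversely, Theorem \ref{kc} expresses $q$ as a smooth function of $A$ near $A^*$, so $|\beta|\le C|\dot A|$. Here and below $C$ denotes constants depending only on $n$. With (\ref{close}) and (\ref{convex}) we obtain
\begin{equation}
\dot A\ne0,\qquad |\dot a_{ij}|\le C\sqrt\eta\,|\dot A|\quad\text{for }\{i,j\}\in Z. \label{almost}
\end{equation}

Now attach a path of two wires of weight one at each boundary vertex, and take its free end as the new $b_i$. This does not change $f_G$, and ordinary vertices now have degree at most four. The weights of the two new wires only rescale row and column $i$ of $A$. For them $\dot A$ is a non-zero multiple of $\delta_i\wedge A\delta_i$, which satisfies (\ref{almost}) by (\ref{close}). Let $e_i$ be the wire at $b_i$.

\medskip\noindent\emph{Step 3: a five-dimensional space for each wire.}
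By Lemma \ref{edge}, the derivative $\dot A$ for a wire $e=zz'$ is a non-zero multiple of $g_z\wedge g_{z'}$. Put
\[ P_e=\R g_z+\R g_{z'},\qquad S_e=U_A+P_e . \]
Changing the weight of $e$ keeps $f_G$ supported in $\mathcal I$, and so keeps the rank at most four. If $g_z,g_{z'}$ were independent modulo $U_A$, the matrix (\ref{upd}) would have rank six. Thus $\dim S_e\le5$.

Take any sequence $\eta\to0$, with one wire $e$ chosen in each network, such that $P_e$ converges to a plane $P$. Then $P\cap U\neq0$, and $P$ satisfies (\ref{tight}) by (\ref{almost}). Lemma \ref{local} gives $\dim(U+P)=5$. So eventually $\dim S_e=5$, and $S_e\to U+P$. By compactness of the Grassmannian, $\dim S_e=5$ for all wires once $\eta$ is small.

\medskip\noindent\emph{Step 4: wires on a common face.}
Contract each gadget to a vertex. This gives a connected graph $\Gamma$ in the disc, whose edges are the wires. Call two wires \emph{neighbours} if they border a common face of $\Gamma$ in the disc. We claim that
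\begin{equation}
\text{if $e,e'$ are neighbours and $S_e\ne S_{e'}$, then $S_e+S_{e'}$ is non-negative.} \label{face}
\end{equation}
Choose an endpoint $z$ of $e$ and an endpoint $z'$ of $e'$ with $g_z,g_{z'}\notin U_A$. These vectors are independent modulo $U_A$, and in particular $z\ne z'$. Join $z$ to $z'$ through the common face by an edge of small positive weight. By Lemma \ref{edge} and Theorem \ref{pos}, the new matrix is a TNNP of rank six with row space $S_e+S_{e'}$. Write it as $X^T\Omega X$, where $X$ is a basis matrix of this space. Its sub-pfaffians of order six are $\Pf(\Omega)\det X_I$, with $\Pf(\Omega)\neq0$. This proves (\ref{face}).

The spaces $S_{e_i}=U_A+\R\delta_i$ are distinct for small $\eta$, by (\ref{three}). Any two wires are joined by a chain of neighbours. So from any wire $e$ we can follow such a chain until the space first changes, and (\ref{face}) shows that $S_e$ lies in a non-negative space of dimension six. This property passes to limits. By Lemma \ref{local} and compactness, the distance from $S_e$ to $\Sigma_1\cup\dots\cup\Sigma_n$ tends to zero with $\eta$, uniformly in $e$.

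Give each wire a label $\lambda(e)\in\mathbb Z/n$. Put $\lambda(e_i)=i$, and for every other wire take the index of a set $\Sigma_i$ nearest to $S_e$. The distance from $S_e$ to $\Sigma_{\lambda(e)}$ then tends to zero uniformly. For small $\eta$,
\begin{equation}
\text{the labels of neighbours have cyclic distance at most two.} \label{two}
\end{equation}
Otherwise there is a sequence of pairs of neighbours with $S_e\to S\in\Sigma_i$ and $S_{e'}\to S'\in\Sigma_j$, where $i,j$ have distance at least three. By Lemma \ref{far}, $S+S'$ has dimension six. It is then the limit of the spaces $S_e+S_{e'}$, which are non-negative by (\ref{face}). This contradicts the same lemma.

\medskip\noindent\emph{Step 5: the winding number.}
Fix $\eta$ for which (\ref{two}) holds. For neighbours $e,e'$, let $d(e,e')\in\{-2,\dots,2\}$ represent $\lambda(e')-\lambda(e)$. For three wires on one face,
\begin{equation}
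d(e,e')+d(e',e'')=d(e,e''), \label{add}
\end{equation}
because the two sides are congruent modulo $n$ and differ by at most six.

At each interior vertex of $\Gamma$, add the numbers $d(e,e')$ over all pairs of consecutive wires in counterclockwise order. Let $T$ be the total over these vertices. The sum at one vertex is a multiple of $n$, and its absolute value is at most twice the degree. Every degree is at most $m$, and $2m<n$. So each of these sums vanishes, and $T=0$.

On the other hand, each term belongs to a corner of a face, and we may sum by faces. By (\ref{add}), an interior face contributes zero. The face along the arc from $b_i$ to $b_{i+1}$ contributes $\pm d(e_i,e_{i+1})=\pm1$, with the same sign for all $i$. Hence $T=\pm n$, a contradiction.
\end{proof}

\subsection{Extension to Higher Rank}

\begin{proof}[Proof of Theorem \ref{main}]
Put $m=k$ and $n=2k+1$. Then $n\ge13$, and $N-n-2(r-2)$ is $0$ or $1$. Let $A^0$ be the direct sum of $A^*$, of $r-2$ copies of $J$, and of a zero block of this last size. It is a TNNP of size $N$ and rank $2r$.

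Let $Q$ be the set of indices of the blocks $J$. For a matrix $A$ of rank $2r$ near $A^0$, define an $n\times n$ skew-symmetric matrix $A'$ by
\[ a'_{ij}=\Pf(A_{\{i,j\}\cup Q})/\Pf(A_Q),\qquad 1\le i<j\le n . \]
Then $A'\to A^*$ as $A\to A^0$.

Suppose that $A$ is the matrix of a $k$-network. Delete the boundary vertices indexed by $Q$, and regard only $b_1,\dots,b_n$ as boundary vertices. The result is a $k$-network with matrix $A'$, and Theorem \ref{kc} gives $\Pf(A'_I)=\Pf(A_{I\cup Q})/\Pf(A_Q)$. This vanishes for $|I|\ge6$, so $A'$ has rank four. By Theorem \ref{four}, there is therefore an open neighbourhood $\mathcal V$ of $A^0$, among the matrices of rank $2r$, which contains no matrix of a $k$-network.

Let $\mathcal O$ be the open subset of $\mathcal V$ on which (1) holds. To see that it is non-empty, take $L=[\rho^{(i-j)^2}]$ with $0<\rho<1$. All minors of $L$ are positive, being positive multiples of generalized Vandermonde determinants. The minor summation formula \cite{iw} gives
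\[ \Pf\big((LA^0L^T)_I\big)=\sum_{|I'|=|I|}\det(L_{I,I'})\,\Pf(A^0_{I'}). \]
This is positive for even $|I|\le2r$, because $A^0$ has a positive sub-pfaffian of each such order. As $\rho\to0$, $L$ tends to the identity, so $LA^0L^T\in\mathcal O$ for small $\rho$.
\end{proof}

\noindent\textbf{Remarks:}\\
(1) With the same $L$, the matrix $L(J^{\oplus r}\oplus0)L^T$ comes from an ordinary planar graph, by Section 2.1. Its sub-pfaffians have exactly the same signs as those of the matrices in $\mathcal O$.\\
(2) Rational matrices are dense in rank $2r$, and positive multiples of network matrices are network matrices. So for every $k\ge6$ there is an integer TNNP of size $2k+2$ and rank four, with positive entries above the diagonal, which no $k$-network produces.\\
(3) There are also non-singular examples. After each index $i$ of $A^*$ insert a new index $i'$, with $a_{ii'}=1$ and all other new entries above the diagonal equal to zero. The result is a TNNP with pfaffian $1$. It contains $A^*$ as a principal submatrix, so it is not the matrix of an $m$-network.

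\section{Concluding Remarks}

Planar networks with TNNP as vertices extend the constructions of \cite{ch2}, but no bound on the size of the vertices allows them to reach all TNNP. In particular, no finite list of vertex types does for TNNP what planar bipartite graphs do for the totally non-negative Grassmannian. Through (\ref{tau}), Theorem \ref{main} gives families of non-singular BKP solitons, open in each rank $2r\ge4$, whose matrices lie outside any prescribed construction of this kind.

Two questions are not settled here. The first is the exact size of the gadget needed for $A^*$, which lies between $(n+1)/2$ and $n$. The second concerns open sets of matrices of corank at most eight, and in particular matrices all of whose sub-pfaffians are positive. Step 4 uses the exact vanishing of the sub-pfaffians of order six, so our proof does not decide whether gadgets of bounded size produce all such matrices.

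\end{document}
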